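# Local inversion symmetry enhances the boson peak in a solvable family of randomly-cut crystals

Claude

*Autonomous unpublished manuscript*

## Abstract

Disordered solids have more low-frequency modes than the Debye law predicts. Milkus and Zaccone attributed this boson peak to the local breaking of inversion symmetry, measured by an order parameter $F_{IS}$. In their models, however, $F_{IS}$ is fixed by the connectivity $Z$. We introduce randomly-cut FCC crystals in which the two vary independently, and prove matching upper and lower bounds on the shear modulus, the Debye level and the peak height. The ratio of peak height to Debye level is of order $\min\{(1-F_{IS})^{-2},(Z-6)^{-1}\}$, so it grows as inversion symmetry is restored. At $F_{IS}=1$ the elasticity is exactly affine, the peak lies at a frequency of order $Z-6$, and the ratio diverges as $Z\to6$. We also prove that random cutting forces soft modes in networks of arbitrary geometry, whatever their local symmetry.

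## I. Introduction

The density of states (DOS) of a three-dimensional elastic solid starts as $D(\omega)\propto\omega^2$. In glasses and many defective crystals, $D(\omega)/\omega^2$ then rises to a maximum, the boson peak. Which feature of the structure sets its position and height is a long-standing question.

Milkus and Zaccone [1] found numerically that a random network and a randomly-cut FCC crystal of equal connectivity have nearly the same boson peak. The two systems differ in bond-orientational order but have almost the same $F_{IS}$. They concluded that local inversion-symmetry breaking controls both the peak and the nonaffine softening of the shear modulus. For their crystal $F_{IS}=(Z-1)/11$, so these data cannot separate symmetry from connectivity.

Here we separate the two by changing the correlations between cut bonds at fixed $Z$. Near isostaticity we determine the dependence on both parameters up to constant factors, with no effective-medium approximation. The link between symmetry breaking and softening is confirmed. The link with the boson peak has the opposite sign to the one proposed.

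## II. State of the art

The order parameter of Ref. [1] is built from the affine force field of Lemaître and Maloney [2]. It has since been applied to crystals with vacancies [3], and local centrosymmetry has been correlated experimentally with mechanical stability [4]. Recently, a large $F_{IS}$ was offered as the reason why ideal disk packings lack a boson peak [5].

Another line of work starts from constraint counting. Wyart, Nagel and Witten [6] argued for a plateau in the DOS above a frequency of order $Z-6$. They assumed that certain floppy modes are extended, which later numerics called into question [7]. The revised argument of Yan, DeGiuli and Wyart [8] assumes extended self-stresses and weakly overlapping trial modes, and is checked numerically. Effective-medium theory gives the same scaling [9]. Rigorous counterparts exist for random matrices with independent entries [10], a class that excludes spring networks.

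The models closest to ours are braced isostatic lattices. Souslov, Liu and Lubensky [11] solved the case of uniform weak braces. Mao, Xu and Lubensky [12] treated the square lattice with independent random braces by the coherent potential approximation and by simulation. They found a shear modulus proportional to the square of the brace density. The case $r=1$ below proves the three-dimensional analogue of that scaling. We know of no earlier determination of the boson peak as a function of $F_{IS}$ and $Z$ separately.

## III. Lattice models

Take an FCC lattice with unit masses and unstressed nearest-neighbour springs of unit length and stiffness. Its primitive vectors satisfy $a_i\cdot a_j=1/2$ for $i\ne j$. Atoms are labelled by $z\in(\mathbb Z/L)^3$, where $L$ is a power of four, and $\hat\imath$ denotes a step along $a_i$.

The bonds along $a_1,a_2,a_3$ form straight *chains* and are never cut. The bonds along $a_j-a_i$, $i<j$, are *braces*. They form straight *lines* in the $(ij)$ lattice planes.

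A *run* is a set of $r$ consecutive braces on a line. Fix $0<q\le1/4$, and select every possible run independently with probability $p$, where
$$(1-p)^r=1-q,\qquad\text{so that}\qquad q/r\le p\le 2q/r .$$
A brace is kept if it belongs to at least one selected run, and is cut otherwise. For $r=\infty$, each whole line is a run and is selected with probability $q$.

For every $r$ a brace survives with probability $q$, so
$$Z=6+6q .$$
The density and the distribution of bond directions are also independent of $r$.

We describe a displacement $u$ by the components $v_i=a_i\cdot u$. A chain bond is elongated by $v_i(z+\hat\imath)-v_i(z)$, and $e_0$ denotes the vector of all chain elongations. An $(ij)$ brace is elongated by
$$e_b=w(z+\hat\jmath-\hat\imath)-w(z),\qquad w=v_j-v_i .$$
Twice the harmonic energy is
$$H(v)=|e_0|^2+\sum_{b\ \rm kept}e_b^2 .\tag{1}$$
The Gram matrix of the $a_i$ has eigenvalues $2,\frac12,\frac12$. Replacing the norm $|u|$ by $|v|$ therefore changes each eigenfrequency by a factor of at most $\sqrt2$.

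Throughout, $c$ and $C$ are positive constants independent of $q,r,\omega$ and $L$, and $A\asymp B$ means $cB\le A\le CB$. The limit $L\to\infty$ is taken first.

## IV. Nonaffine lattice dynamics

Under an affine shear $\gamma$ in the $xy$ plane, an atom feels the force $\gamma\Xi$, where $\Xi=-\sum n\,n^xn^y$ is summed over its unit bond vectors $n$ [2]. Appendix B of Ref. [1] defines
$$F_{IS}=1-\frac{\langle|\Xi|^2\rangle}{\langle\sum (n^xn^y)^2\rangle},$$
with averages over atoms.

We take $x$ along $a_1-a_2$ and $y$ normal to the plane of $a_1$ and $a_2$. This is the usual FCC slip shear. It leaves the chains unstretched, so it is a soft shear as $Z\to6$. One finds $(n^xn^y)^2=1/6$ for the $(13)$ and $(23)$ braces, and zero for all other bonds. The number density is $\sqrt2$, so the affine modulus is
$$G_A=\tfrac{\sqrt2}{3}\,q\qquad\text{for every } r .$$

Two opposite bonds cancel in $\Xi$. A line contributes at an atom only when exactly one of its two adjacent braces is kept. Each of these two cases has probability $p(1-q)$, they give opposite forces, and different lines are independent. Hence
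$$1-F_{IS}=\frac{p(1-q)}{q}\asymp\frac1r .\tag{2}$$
At fixed $Z$, the order parameter thus ranges from $F_{IS}=q$ at $r=1$ to $F_{IS}=1$ at $r=\infty$.

Ref. [1] also uses a version summed over all strain components. The same calculation gives $1-p(1-q)/(1+q)$ for it, which likewise increases with $r$ to 1.

At $r=\infty$, every atom of every sample is an inversion centre of its bonds. The response to every homogeneous strain is then exactly affine.

## V. Analysis of shear elasticity: short runs versus long runs

Let $G$ be the ensemble mean of the relaxed modulus for this shear. In each sample it is obtained by minimizing $H$ over periodic corrections to the affine field. Define
$$\mu=\min\{q,\ q^2r^2\}.$$

**Theorem 1.** For all $0<q\le1/4$ and $1\le r\le\infty$, and all sufficiently large $L$, $G\asymp\mu$.

The upper bound is proved in Appendix A and the lower bound in Appendix B.

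The scale $\mu$ has a simple origin. To unload a run, its atoms must move by about $\gamma r$. Each atom drags a piece of chain of length $1/q$, whose stiffness is of order $q$. The cost per brace is then $q r^2\gamma^2$, compared with $\gamma^2$ for staying affine.

By Eq. (2), $G/G_A\asymp\min\{1,\,q(1-F_{IS})^{-2}\}$. Breaking inversion symmetry does soften the solid, as Ref. [1] proposed.

## VI. Vibrational density of states: short runs and long runs

Let $N(\omega)$ be the mean fraction of modes with frequency at most $\omega$ in the infinite system. The limiting distribution exists because each moment of the mean spectral measure is independent of $L$ for large $L$.

**Theorem 2.** For all $0<q\le1/4$ and $1\le r\le\infty$,
$$c\,\frac{\omega^3}{\mu}\le N(\omega)\le C\Big(\frac{\omega^3}{\mu}+\frac{\omega^4}{q^3}\Big),\qquad 0\le\omega\le q,\tag{3}$$
$$\frac{\omega}{\sqrt2\,\pi}-q\le N(\omega)\le\frac{\omega}{\sqrt2},\qquad 0\le\omega\le2\sqrt2 .\tag{4}$$

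*Proof of Eq. (4).* In the norm $|v|$, the chains alone have the counting function $(2/\pi)\arcsin(\omega/2)$, which lies between $\omega/\pi$ and $\omega/2$. Passing to $|u|$ costs a factor $\sqrt2$ on each side. Each brace adds a nonnegative term of rank one, so it lowers the mode count by zero or one. There are on average $q$ braces per degree of freedom. ∎

The two sides of Eq. (3) are proved in Appendices A and B. Note that $N(0)=0$, so floppy modes play no part in these results.

We measure the peak through $N(\omega)/\omega^3$. This is a weighted average of $D/3\omega^2$ over lower frequencies, so any excess it shows is also present in the usual reduced DOS. Define the Debye level, the peak height and the peak strength by
$$A_D=\limsup_{\omega\to0}\frac{N(\omega)}{\omega^3},\qquad A_P=\sup_{\omega>0}\frac{N(\omega)}{\omega^3},\qquad \mathcal B=\frac{A_P}{A_D}.$$
Let $\omega_{BP}$ be any frequency at which $N/\omega^3\ge A_P/2$.

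**Corollary.** We have $A_D\asymp1/\mu$ and $A_P\asymp1/q^2$, and therefore
$$\boxed{\ \mathcal B\asymp\min\Big\{\frac1{(1-F_{IS})^2},\ \frac1{Z-6}\Big\}\ }\tag{5}$$
Whenever $\mathcal B$ exceeds a fixed constant, $\omega_{BP}\asymp Z-6$.

*Proof.* Equation (3) gives $A_D\asymp1/\mu$, and the same for the lower limit. Since $\mu\ge q^2$, Eq. (3) bounds $N/\omega^3$ by $C/q^2$ for $\omega\le q$. Equation (4) does so for $\omega\ge q$. At $\omega=2\sqrt2\pi q$, Eq. (4) gives $N\ge q$. Thus $A_P\asymp q^{-2}$ and $\mathcal B\asymp\min\{r^2,1/q\}$, which is Eq. (5) by Eq. (2).

Next, $c/q^2\le N/\omega^3\le\omega^{-2}$ at $\omega_{BP}$, so $\omega_{BP}\le Cq$. If $\omega_{BP}\le q$, Eq. (3) gives $c\le q^2/\mu+\omega_{BP}/q$. When $\mu/q^2$ is large, this forces $\omega_{BP}\ge cq$. ∎

The three regimes are summarized below. Entries give orders of magnitude.

| Run length | $1-F_{IS}$ | $G/G_A$ | $A_D$ | $A_P$ | $\mathcal B$ |
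|---|---|---|---|---|---|
| $r=1$ | $1$ | $q$ | $q^{-2}$ | $q^{-2}$ | $1$ |
| $1\le r\le q^{-1/2}$ | $1/r$ | $qr^2$ | $(qr)^{-2}$ | $q^{-2}$ | $r^2$ |
| $r=\infty$ | $0$ | $1$ | $q^{-1}$ | $q^{-2}$ | $1/q$ |

The last row reproduces the scalings $G\sim Z-6$ and $\omega_{BP}\sim Z-6$ of Ref. [1] with no symmetry breaking and no nonaffinity. The middle row shows that an arbitrarily strong peak needs only finite-range correlations. In the first row the symmetry breaking is nearly maximal, yet the strength stays bounded as $Z\to6$.

## VII. A bound for randomly-cut networks of any geometry

The soft modes above come from the straight chains. The next result shows that random cutting produces soft modes without any such structure.

Consider any three-dimensional network of unstressed springs with $n$ degrees of freedom. Some bonds may be permanent. The others are divided into $M$ groups of $g$ bonds, and $k$ groups are kept uniformly at random. Suppose that $k=k_0$ gives exactly $n$ bonds in total, that is, $Z=6$. Put $k_*=\min(k_0,M-k_0)$ and $\sigma=gk_*/n$. Let $\Lambda$ be the largest eigenvalue of the dynamical matrix of all removable bonds.

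**Theorem 3.** For $k\ge k_0$ and $0<\omega\le4\sqrt\Lambda$, the mean fraction of modes with frequency at most $\omega$ obeys
$$N(\omega)\ge\frac{\sigma\,\omega}{16\sqrt\Lambda}-\frac{Z-6}{6}-\frac g{4n}.\tag{6}$$

The proof is in Appendix C. For this ensemble, it establishes the form of bound argued for in Refs. [6,8], with no hypothesis on the shape of any mode.

For an FCC crystal with every bond removable, $\sigma=1$ and $\Lambda\le8$. As $L\to\infty$ the bound is the same whether single bonds or whole lines are cut, although the latter keeps $F_{IS}=1$. The theorem also covers amorphous networks with narrowly distributed connectivity. With five permanent and two removable unit springs per atom, $\sigma=1/6$ and $\Lambda\le4$.

Unlike Theorem 2, this bound is one-sided, and its count may include floppy modes. It yields modes of nonzero frequency only where its right side exceeds the floppy fraction. It does not cover jammed packings or ensembles with exactly equal coordination at every atom.

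## VIII. Analysis of the physical parameters

### A. Connectivity

In our family, $Z$ alone fixes the order of the height $A_P$ and, when the peak is strong, of its position. Ref. [1] excluded connectivity as the cause on the ground that the simple cubic lattice obeys the Debye law. With nearest-neighbour central forces, however, that lattice decouples into chains and its DOS is nonzero at $\omega=0$, as is well known for the square lattice [11,12].

### B. Van Hove singularity

Replace the random braces by uniform braces of stiffness $q$. This crystal has the same elastic constants as the model with $r=\infty$. The plane-wave counts of Appendices A and B, with $4q\sin^2(k/2)$ in place of $q^2\psi(k)$, give $N\asymp\omega^3/q$ for all $\omega\le\sqrt q$. Its strength is therefore bounded. The diverging peak at $\omega\asymp q$ is an effect of disorder.

### C. Local inversion symmetry

At the level of scaling, $F_{IS}$ changes only the baseline. Nonaffine relaxation lowers $G$ and so raises the Debye level $A_D\asymp1/G$. The height $A_P$ keeps the same order, so the excess over the Debye level shrinks.

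## IX. Conclusion

We have determined the shear modulus and the boson peak, up to constant factors, in disordered FCC crystals with independently tunable connectivity and inversion symmetry. Symmetry breaking is not necessary for a boson peak, and in this family it weakens the peak according to Eq. (5). Hence $F_{IS}$ cannot be a universal order parameter for the peak in the sense proposed in Ref. [1]. Nor can a large $F_{IS}$ by itself explain the absence of excess modes.

Our crystals are anisotropic, and the laws are informative when $Z$ is near 6. We do not claim that Eq. (5) holds in isotropic glasses, and the numerical data of Ref. [1] are not in question.

## Appendix A. Trial displacements

Here and in Appendix B we use the norm $|v|$, which changes only constants. "Run" now means a selected run, and $\sum_b$ extends over all braces, kept or cut.

**Lemma A.** For finite $r$ there is a sample-dependent linear map $v\mapsto v'$ with
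$$\mathbb E H(v')\le2|e_0|^2+Cq^2r^2\sum_be_b^2,\qquad \mathbb E|v'-v|^2\le Cr^2\sum_be_b^2 .\tag{A1}$$
It applies to periodic and to affine fields, and $v'-v$ is periodic.

*Proof.* Call a run *isolated* if two conditions hold:

- It shares no atom with another run.
- No other run in its plane comes within distance $r$ of it, in the maximum norm of the lattice coordinates.

At most $Cr^2$ possible runs can violate these conditions. A given run therefore fails to be isolated with probability at most $Cr^2p\le Cqr$.

Let $z$ be an atom of an isolated $(ij)$ run. Along each of the $i$- and $j$-chains through $z$, find the distance to the nearest atom of another run. Choose the chain with the larger distance. Let $d_z\ge1$ be that distance, capped at $\lceil1/q\rceil$.

No single other run meets both chains. If it did, it would contain $z$, or else two atoms $z+a\hat\imath$ and $z+a\hat\jmath$ with $|a|\le r$. Both cases contradict isolation. For $d<\lceil1/q\rceil$, the event $d_z\le d$ thus requires two distinct runs, each from a set of at most $Cdr$ possibilities. Its probability is at most $C(qd)^2$. Conditionally on the run through $z$ being selected,
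$$\mathbb E\big[d_z^{-1};\ \text{isolated}\big]\le q+\sum_{d<\lceil1/q\rceil}\frac{C(qd)^2}{d(d+1)}\le Cq .\tag{A2}$$

Let $\theta_z$ be a tent function in the component of $v$ that belongs to the chosen chain. It changes $w(z)$ by 1 and falls linearly to zero at distance $d_z$ along that chain. It moves no other atom of any run. Its chain energy is $2/d_z$, and its squared norm is at most $C/q$. At most two tents on a given chain overlap at any site or bond.

Set $v'=v-\sum_z\delta_z\theta_z$, where $\delta_z$ is $w(z)$ minus the value of $w$ at the first atom of the run. Then $\delta_z^2\le r\sum_{b\in\rm run}e_b^2$. The braces of isolated runs are unstretched in $v'$, and the other kept braces are unaffected. Hence
$$H(v')\le2|e_0|^2+8\sum_z\frac{\delta_z^2}{d_z}+\sum_{\text{non-isolated runs}}\ \sum_{b\in\rm run}e_b^2,\qquad |v'-v|^2\le\frac Cq\sum_z\delta_z^2 .$$

Each brace lies in $r$ possible runs, and each run has $r+1$ atoms. By Eq. (A2), the last two energy terms have means at most $Cpqr^3\sum_be_b^2$ and $Cpqr^2\sum_be_b^2$. The squared norm has mean at most $C(p/q)r^3\sum_be_b^2$. Since $pr\le2q$, Eq. (A1) follows. ∎

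**Upper bound in Theorem 1.** Apply Lemma A to the affine shear, for which $e_0=0$. This gives $G\le Cq^2r^2$. Also $G\le G_A\le q$.

**Lower bound in Eq. (3).** Use $v'$ from Lemma A if $\mu=q^2r^2$. Otherwise $\mu=q$, and we take $v'=v$, for which $\mathbb EH=|e_0|^2+q\sum_be_b^2$.

Let $V$ be spanned by the plane waves with $v_2=v_3=0$ and
$$|k_1|\le\epsilon\omega,\qquad |k_2|,|k_3|\le\epsilon\omega/\sqrt\mu .$$
Each normalized wave has $|e_0|^2\le\epsilon^2\omega^2$ and $\sum_b|e_b|^2\le8\epsilon^2\omega^2/\mu$. For $\omega\le q$, the nonnegative form $H(v')/\omega^2+|v'-v|^2$ on $V$ therefore has mean trace at most $C\epsilon^2\dim V$.

Fix $\epsilon$ small enough that, on average, at least half of its eigenvalues are at most $1/4$. On the corresponding subspace $|v'|\ge|v|/2$, so $v\mapsto v'$ is injective and $H(v')\le\omega^2|v'|^2$. The min-max principle gives at least $\frac12\dim V$ modes on average. Hence $N(\omega)\ge c\,\omega^3/\mu$. ∎

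## Appendix B. Comparison with a periodic lattice

The idea is to reconstruct relative displacements along all lines from the elongations of the kept bonds. We use the row-plus-column structure of braced grids [13]. The iteration over independent subsamples is adapted from Gross's "golfing scheme" for matrix recovery [14].

### 1. Windows

Put $\rho=\min\{\lceil r/2\rceil,\lfloor q^{-1/2}\rfloor\}$, so that $q^2\rho^2\asymp\mu$ and $q\rho^2\le1$. A *window* is a set of $\rho$ consecutive braces. To the $(ij)$ window starting at $z$ attach the numbers
$$\phi_a(z)=\rho^{-1/2}\big[w(z+a\hat\jmath-a\hat\imath)-w(z)\big],\qquad a=1,\dots,\rho ,$$
and let $\phi$ be the vector of all of them.

For one window, $\sum_a\phi_a^2\le\rho\sum_{b\in\rm window}e_b^2$. Each brace lies in $\rho$ windows. Let $\chi$ project onto the windows contained in some run. Then the vector $\xi=(e_0,\sqrt q\,\chi\phi)$ satisfies
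$$|\xi|^2\le H(v).\tag{B1}$$

Write $\|X\|_4^4=\operatorname{tr}(XX^\dagger)^2$. For a random matrix $M$, let $[M]$ be the least number such that
$$\mathbb E\|XM\|_4^4\le[M]^4\|X\|_4^4\quad\text{for all deterministic }X .$$
This is a norm, and it is at most the supremum of the operator norm $\|M\|$. Conditioning shows that it is submultiplicative on independent factors. The inequality $\operatorname{tr}(ABAB)\le\operatorname{tr}(A^2B^2)$ for Hermitian matrices gives
$$[M]^4\le\|\mathbb E(MM^\dagger)^2\| .\tag{B2}$$

**Lemma B.** There is a random matrix $T$ with $[T]\le C$ and the following property. With probability tending to 1 as $L\to\infty$, the identity $q\phi=T\xi$ holds for every periodic field, and for every sum of the affine shear and a periodic field.

The proof occupies the next three subsections.

### 2. Strips

In an $(ij)$ plane use lattice coordinates $(x,y)$, so that the lines are $x+y=s$. Divide every plane into strips of $\ell$ consecutive lines, where $\ell\ge4$ is a power of four. Let $P$ be the orthogonal projector onto the vectors $\phi$ that have the form $\alpha(x)+\beta(y)$ on each strip, with $\alpha,\beta$ valued in $\mathbb R^\rho$. Let $\Pi_s$ project onto the windows of one line.

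A vector in the range of $P$ satisfies
$$\phi(x,y)=\phi(x+d,y)+\phi(x,y+d)-\phi(x+d,y+d)$$
whenever the lines $s$, $s+d$ and $s+2d$ lie in one strip. Thus $|\Pi_s\phi|^2\le5(|\Pi_{s+d}\phi|^2+|\Pi_{s+2d}\phi|^2)$. At least $\ell/2$ lines of the strip lie on one side of $s$. Averaging over $|d|=1,\dots,\ell/4$ on that side gives
$$\|\Pi_sP\|^2\le40/\ell .\tag{B3}$$

Within a strip, replace $v_i$ on each $i$-chain by its value on the first line, and do the same for $v_j$ on each $j$-chain. The resulting vector $\bar\phi$ lies in the range of $P$.

The change in each component of $v$ is a sum of at most $\ell$ chain elongations. Hence $\phi-\bar\phi=Se_0$ for a deterministic matrix $S$. Distinct atoms of a line lie on distinct chains, so $|\Pi_sSe_0|^2$ is at most $8\ell$ times the sum of squared chain elongations in the strip. A chain bond lies in at most two strips, so
$$\|\Pi_sS\|^2\le8\ell,\qquad\|S\|\le4\ell .\tag{B4}$$
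The affine shear has $e_0=0$, and its $\phi$ is constant within each brace family. So $\phi-Se_0$ remains in the range of $P$ when the shear is added.

### 3. One step

Write the set of runs as a union of independent classes $h=0,1,\dots$. In class $h$, a possible run is omitted with probability $(1-p)^{2^{-h-1}}$, where $p$ means $q$ if $r=\infty$.

Let $\chi_h$ project onto the windows contained in a run of class $h$. For finite $r$, a window lies in $r-\rho+1\ge r/2$ possible runs. In all cases, every window is therefore covered with the same probability $q_h\ge2^{-h-2}q$. The diagonal matrix $\eta=\chi_h/q_h$ has mean 1, and its restrictions to different lines are independent.

For class $h$ use strips of width $\ell=4^h\ell_0$, where $\ell_0$ is the power of four in $[1/q,4/q)$. Then $m=q_h\ell\ge2^{h-2}$.

Put $\Delta_h=P(1-\eta)P$. The operator $\Delta_h+P\eta$ fixes every vector in the range of $P$, and in particular $\phi-Se_0$. Since $\eta\chi=\eta$, this can be written as
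$$q\phi=\Delta_h\,q\phi+A_h\xi,\qquad A_h=\big(q(1-\Delta_h-P\eta)S,\ \ \sqrt q\,P\eta\big).\tag{B5}$$

To bound these matrices, let $U=(P,\ S/\ell)$ and
$$Y=U^\dagger(\eta-1)U=\sum_sY_s,\qquad Y_s=U^\dagger\Pi_s(\eta-1)U ,$$
where $s$ now ranges over all lines of the sample. The $Y_s$ are independent, Hermitian and of mean zero. Equations (B3) and (B4) give $\|\Pi_sU\|^2\le48/\ell$ and $\|U\|^2\le17$. Also $\mathbb E(\eta-1)^2\le1/q_h$. It follows that
$$\|Y_s\|\le\frac{48}m,\qquad \mathbb EY_s^2\le\frac{48}m\,U^\dagger\Pi_sU,\qquad\Big\|\sum_s\mathbb EY_s^2\Big\|\le\frac Cm .$$

The only terms that survive in $\mathbb EY^4$ are $Y_s^4$ and, for $s\ne t$, the products $Y_s^2Y_t^2$, $Y_sY_t^2Y_s$ and $Y_sY_tY_sY_t$. The first kind sums to at most $C/m^3$ in norm, and the next two to at most $C/m^2$. The last reduces to the third, because for any vector $f$,
$$|\langle f,Y_sY_tY_sY_tf\rangle|\le\tfrac12|Y_tY_sf|^2+\tfrac12|Y_sY_tf|^2 .$$
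By Eq. (B2), $[Y]\le C2^{-h/2}$.

Both $-\Delta_h$ and $P(\eta-1)S/\ell$ are blocks of $Y$. Moreover $(P\eta)(P\eta)^\dagger=(P-\Delta_h)/q_h$, and $\|\mathbb E\Delta_h^2\|\le\|\mathbb EY^2\|\le C$. Using $q\ell\le4^{h+1}$ and Eq. (B2), we obtain
$$[\Delta_h]\le C2^{-h/2},\qquad[A_h]\le C4^h .\tag{B6}$$

### 4. Iteration

Iterate Eq. (B5) up to the class $h_*$ for which $\ell=L$:
$$q\phi=T_0\xi+\Delta_*\,q\phi,\qquad T_0=\sum_{h=0}^{h_*}\Delta_0\cdots\Delta_{h-1}A_h,\qquad\Delta_*=\Delta_0\cdots\Delta_{h_*} .$$
The factors in each product are independent. Equation (B6) gives
$$[T_0]\le\sum_{h\ge0}C^{h+1}\,2^{-h(h-1)/4}\,4^h ,$$
which is a finite absolute constant. It also shows that $[\Delta_*]$ decays faster than any power of $L$.

Take $X=1$ in the definition of $[\,\cdot\,]$, so that $\|X\|_4^4=3\rho L^3$. By Markov's inequality, $\|T_0\|\le L$ and $\|\Delta_*\|\le1/L$ with probability tending to 1. On this event set $T=(1-\Delta_*)^{-1}T_0$, and otherwise set $T=T_0$. Then $\|T-T_0\|\le2$, which proves Lemma B. ∎

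### 5. Lower bound in Theorem 1

Let $\phi_A$ be the vector $\phi$ of the affine shear, and put $\nu=\phi_A/|\phi_A|$. Directly from the definition, $|\phi_A|^2\ge c\rho^2\gamma^2L^3$. The vector $\phi$ of a periodic field sums to zero over translations, so it is orthogonal to $\nu$.

On the event of Lemma B, every periodic correction therefore satisfies
$$q|\phi_A|=\nu^\dagger T\xi\le|\nu^\dagger T|\sqrt H .$$
Since $\mathbb E|\nu^\dagger T|^4\le C$, for large $L$ we have $\min H\ge cq^2\rho^2\gamma^2L^3$ with probability at least $1/2$. Thus $G\ge c\mu$. ∎

### 6. Upper bound in Eq. (3)

Let $\mathcal Dv=(e_0,q\phi)$. The operator $\bar H=\mathcal D^\dagger\mathcal D$ is deterministic and translation invariant. Denote its counting function by $\bar N$. Let $\Pi_>$ be its spectral projector above $\omega^2$, and put $R=\Pi_>\bar H^{-1}\mathcal D^\dagger$.

On the event of Lemma B, $\mathcal Dv=\tilde T\xi$, where $\tilde T\xi=(e_0,T\xi)$ and $[\tilde T]\le C$. Every $v$ in the range of $\Pi_>$ then equals $R\tilde T\xi$. If $v$ also lies in the span of the modes of $H$ up to $\omega$, Eq. (B1) gives $|\xi|\le\omega|v|$.

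The number of singular values of $R\tilde T$ that are at least $1/\omega$ is therefore at least the mode count of $H$ minus that of $\bar H$. It is also at most $\omega^4\|R\tilde T\|_4^4$. Since $RR^\dagger=\Pi_>\bar H^{-1}$, averaging and letting $L\to\infty$ gives
$$N(\omega)\le C\int\min\{1,\ \omega^4/\Omega^4\}\,d\bar N(\Omega).\tag{B7}$$

At wavevector $k$, the form $\bar H$ is
$$\sum_i4\sin^2(k_i/2)\,|v_i|^2+q^2\sum_{i<j}\psi(k_i-k_j)\,|v_i-v_j|^2,\qquad\psi(k)=\frac4\rho\sum_{a=1}^\rho\sin^2\frac{ak}2 .$$
For $|k|\le\pi$ we have $\psi(k)\ge c\min\{\rho^2k^2,1\}$. To see this when $|k|\le2\pi/\rho$, keep only the terms $a\le\max(1,\rho/2)$. Otherwise use $|\sum_a\cos ak|\le\pi/|k|\le\rho/2$.

Consider an eigenvector of frequency at most $\Omega$ whose largest component is, say, $v_1$. Then $|k_1|\le C\Omega$, so $\bar N(\Omega)\le C\Omega$ for all $\Omega$. For each of $j=2,3$ there are two cases:

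- If $|v_j|\ge|v_1|/2$, then $|k_j|\le C\Omega$.
- Otherwise $q^2\psi(k_1-k_j)\le12\Omega^2$. For $\Omega\le cq$, this forces $|k_1-k_j|\le C\Omega/(q\rho)$ modulo $2\pi$.

Hence $\bar N(\Omega)\le C\Omega^3/\mu$ for $\Omega\le cq$. Integrating Eq. (B7) by parts with these two bounds gives $N(\omega)\le C(\omega^3/\mu+\omega^4/q^3)$ for $\omega\le cq$. For larger $\omega$, the same inequality follows from $N\le C\omega$. ∎

## Appendix C. Exchange argument for Theorem 3

Each extra bond lowers the mode count by at most one, so it suffices to treat $k=k_0$. For a bond set $E$, let $Q_E$ map displacements to elongations, with masses and stiffnesses absorbed. The dynamical matrix is $Q_E^TQ_E$. A self-stress is a vector in $\ker Q_E^T$.

Let $j=\lfloor k_*\omega/(4\sqrt\Lambda)\rfloor\le k_*$ and $m=jg$. Choose at random three disjoint collections of $k_0-j$, $j$ and $j$ groups. Let $A$ consist of the first collection and the permanent bonds, and call the other two $J$ and $K$. The networks $I=A\cup K$ and $I'=A\cup J$ both have the required distribution. Let $\mathcal N$ and $\mathcal N'$ be their mode counts up to $\omega$.

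By counting dimensions, we can choose two subspaces of dimension $m$:

- $\mathcal F\subset\ker Q_A$, depending only on $A$;
- $\mathcal S\subset\ker Q_{A\cup J\cup K}^T$, depending only on the union $A\cup J\cup K$.

**Pairing self-stresses with floppy modes.** Let $h=\dim\ker Q_A^T$, so that $\dim\ker Q_A=m+h$. Let $W$ be the span of the eigenvectors of $Q_IQ_I^T$ with eigenvalue at most $\omega^2$, extended by zero to the union. Define $W'$ likewise for $I'$.

Since $Q_I$ and $Q_{I'}$ are square, these spaces have dimensions $\mathcal N$ and $\mathcal N'$. Both contain the self-stresses of $A$. The vectors $f\in\mathcal S$ orthogonal to both thus form a space of dimension at least $m-\mathcal N-\mathcal N'+h$.

For such an $f$, the equations $Q_Iu=f_I$ and $Q_{I'}u'=f_{I'}$ have minimum-norm solutions. These are linear in $f$ and have norm at most $|f|/\omega$. Their difference $\zeta=u'-u$ lies in $\ker Q_A$. Requiring $\zeta\in\mathcal F$ imposes at most $h$ conditions and leaves a subspace $\mathcal S_0$ with
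$$\dim\mathcal S_0\ge m-\mathcal N-\mathcal N' .$$

A self-stress does no work on $u$, so $|f_I|^2+f_J\cdot Q_Ju=0$. Also $Q_Ju'=f_J$. Together these give
$$|f|^2=f_J\cdot Q_J\zeta,\qquad|\zeta|\le2|f|/\omega .$$
Sum this identity over an orthonormal basis of $\mathcal S_0$ and apply the Cauchy–Schwarz inequality:
$$m-\mathcal N-\mathcal N'\le\frac2\omega\,\|\Pi_JP_{\mathcal S}\|_2\,\|Q_JP_{\mathcal F}\|_2 .\tag{C1}$$
Here $\|\cdot\|_2$ is the Frobenius norm, $P_{\mathcal S}$ and $P_{\mathcal F}$ are orthogonal projectors, and $\Pi_J$ restricts a vector to the bonds of $J$.

**Averaging.** Given the union, each of its groups belongs to $J$ with probability $j/(k_0+j)$. Given $A$, each remaining group belongs to $J$ with probability $j/(M-k_0+j)$. Hence
$$\mathbb E\|\Pi_JP_{\mathcal S}\|_2^2\le\frac{jm}{k_*},\qquad\mathbb E\|Q_JP_{\mathcal F}\|_2^2\le\frac{jm\Lambda}{k_*}.$$
Averaging Eq. (C1) gives
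$$m-2\,\mathbb E\mathcal N\le\frac{2jm\sqrt\Lambda}{\omega k_*}\le\frac m2 .$$
Therefore $\mathbb E\mathcal N\ge jg/4\ge gk_*\omega/(16\sqrt\Lambda)-g/4$. Dividing by $n$ proves Eq. (6). ∎
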